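\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\pt}[1]{\medskip{\bf #1}}

\begin{document}

\centerline{\bf RIGIDITY OF KZ EQUATIONS}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\sect{Abstract}

We show that the Knizhnik - Zamolodchikov local system of a symmetrizable Kac-Moody algebra with generic highest weights has only hypergeometric deformations, provided the number of points is at least $6$. For $\fsl_2$ four points suffice, and this is sharp. Every nearby representation of the pure braid group is again the monodromy of a KZ equation, and is determined by its local monodromies.

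\sect{\S 1. Introduction}

{\bf 1.0. Brief review of the paper.} Schechtman and Varchenko realized KZ connections inside Gauss - Manin connections, see [SV1] and, for the derived version, [SV2]. The solutions are integrals, over cycles in the variables $t$, of rational forms multiplied by a master function
$$
\prod_{k<l}(z_k-z_l)^{c_{kl}/\ka}\ \prod_{k,s}(t_s-z_k)^{-\ell_{k,i(s)}/\ka}\ \prod_{s<s'}(t_s-t_{s'})^{b_{i(s)i(s')}/\ka}.
\eqno{(1.0.1)}
$$
It is natural to ask for a converse: how large a part of the space of all local systems on the configuration space of $n$ points do these integrals account for?

For $n=3$ it is a very small part. The rank of the KZ system grows with the number of integrations, and the number of its deformations grows as the square of the rank, whereas the exponents in (1.0.1) stay the same. Almost all deformations come from accessory parameters.

We prove that for larger $n$ there are no accessory parameters, whatever the number of integrations. The exponents of the master function are local coordinates on the moduli space of {\it all} local systems.

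The proof has three steps.

$(a)$ We send one highest weight to infinity. In the limit the residues along $n-1$ of the diagonals turn into a grading, and it suffices to study deformations preserving this grading.

$(b)$ We argue by induction on the degree. Assuming a deformation to be standard in lower degrees on every triple of points, we make it standard on all triples at once. The obstruction lies in the first cohomology of a complex which turns out to be simply connected.

$(c)$ In the top degree we read the Chevalley generators off the deformed connection. We show that they still satisfy the commutation relations, and that they determine the deformation.

\pt{1.1. The KZ connection.} Let $B=(b_{ij})_{1\le i,j\le r}$ be a symmetric complex matrix with $b_{ii}\neq0$. Put $Q_+=\oplus_i\BZ_{\ge0}\al_i$ and $(\al_i,\al_j)=b_{ij}$. We write $|\ga|$ for the height of $\ga\in Q_+$, and $\ga\le\ga'$ if $\ga'-\ga\in Q_+$.

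Let $\fg=\fg(B)$ be the contragredient Lie algebra of $B$, [K]. We normalize the generators and the invariant form by
$$
[e_i,f_j]=\de_{ij}h_i,\qquad [h_i,f_j]=-b_{ij}f_j,\qquad (e_i,f_j)=\de_{ij}.
$$
The subalgebra $\fn$ generated by the $f_i$ is graded by $\deg f_i=\al_i$. Fix
$$
\beta=\sum_iN_i\al_i,\quad N_i\ge1,\qquad \Gamma=\{\ga\in Q_+|\ \ga\le\beta\}.
$$
If $i\ne j$ and $a=-2b_{ij}/b_{ii}\in\BZ_{\ge0}$, then the {\it Serre element} $(\ad f_i)^{a+1}f_j$ vanishes in $\fn$. We assume throughout:

\smallskip
{\it in degrees $\le\beta$ the relations of $\fn$ are generated by the Serre elements.}
\smallskip

This holds for all symmetrizable Kac-Moody algebras. It also holds for $B$ outside a finite union of hyperplanes, when there are no relations in these degrees, as in [SV1]. For both facts see [K], 9.11.

Let $n=m+1$, and let $M_0,\dots,M_m$ be Verma modules with highest weights $\lambda_k$ and vacuum vectors $v_k$. As graded spaces they are copies of $U\fn$; we denote by $M_k[\de]$ the component of degree $\de$. Put $\ell_k(\ga)=(\lambda_k,\ga)$ and $\ell_{ki}=\ell_k(\al_i)$, so that $h_i$ acts on $M_k[\de]$ by $\ell_{ki}-(\al_i,\de)$. The Casimir operator is given on $M_k[\de]\ox M_l[\de']$ by
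$$
\Omega_{kl}=c_{kl}-\ell_k(\de')-\ell_l(\de)+(\de,\de')+\sum_{\al>0}\big(e_\al^{(k)}f_\al^{(l)}+f_\al^{(k)}e_\al^{(l)}\big).
\eqno{(1.1.1)}
$$
Here the sum runs over dual bases of the root spaces. Usually $c_{kl}=(\lambda_k,\lambda_l)$. We allow arbitrary $c_{kl}=c_{lk}$, which amounts to a twist by a local system of rank one. For distinct indices we have
$$
[\Omega_{kl},\Omega_{pq}]=0,\qquad [\Omega_{kl},\Omega_{kp}+\Omega_{lp}]=0.
\eqno{(1.1.2)}
$$
The operators $\Omega_{kl}$ act on
$$
V=H_0(\fn,M_0\ox\dots\ox M_m)[\beta].
$$
(The higher homology vanishes, so here the derived KZ complex of [SV2] reduces to this space.) For $\ka\in\BC^*$ we get the flat connection
$$
\nabla=d-\frac1\ka\sum_{k<l}\Omega_{kl}\,d\ln(z_k-z_l)
$$
on the configuration space of $n$ points of $\BC$. Its monodromy is a representation $\rho$ of the pure braid group $P_n$ on $V$. We denote by $T_{kl}\in P_n$ the standard loop around $z_k=z_l$.

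For a set $S$ of points, $2\le|S|<n$, the eigenvalues of $\Omega_S=\sum_{k<l,\ k,l\in S}\Omega_{kl}$ on $V$ are
$$
\omega_S(\ga)=\sum_{k<l,\ k,l\in S}c_{kl}-\sum_{k\in S}\ell_k(\ga)+\frac12\Big((\ga,\ga)-\sum_i\ga_ib_{ii}\Big),\quad \ga=\sum\ga_i\al_i\in\Gamma.
\eqno{(1.1.3)}
$$
Every $\ga\in\Gamma$ occurs. This is seen by filtering $\ox_{k\in S}M_k$ by Verma modules, which are free over $U\fn$. For $|S|=n$ the operator $\Omega_S$ is a scalar. We call the data {\it nonresonant} if
$$
\omega_S(\ga)-\omega_S(\ga')\notin\ka\BZ\qquad\text{for all}\ \ga\ne\ga'\ \text{in}\ \Gamma,\ \ 2\le|S|<n.
$$
For any given $\ka$ this excludes countably many hyperplanes in the space of $\ell$.

\pt{1.2. Parameters.} To each Serre element we attach the linear equation $2b'_{ij}+ab'_{ii}=0$ on a symmetric matrix $B'$. We call it a {\it Serre condition} of degree $(a+1)\al_i+\al_j$.

Suppose that $B'$ is close to $B$ and satisfies the Serre conditions of degree $\le\ga$, where $\ga\in\Gamma$. Then in degrees $\le\ga$ the algebra $\fn(B')$ is a quotient of $\fn(B)$. The dimensions of its components are ranks of matrices depending polynomially on $B'$, so they cannot drop near $B$. Thus $\fn(B')=\fn(B)$ in these degrees. The operators $e_i$ and $\Omega_{kl}$ then act on fixed vector spaces and depend holomorphically on $(c,\ell,B')$.

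Give the coordinates $c_{kl}$, $\ell_{ki}$, $b'_{ij}$ the degrees $0$, $\al_i$, $\al_i+\al_j$. On vectors of total degree $\ga$ the operators involve only coordinates of degree $\le\ga$.

Let $\CP$ be the affine space of triples $x'=(c',\ell',B')$ such that $B'$ satisfies the Serre conditions of degree $\le\beta$, and $b'_{ii}=b_{ii}$ if $N_i=1$. Its coordinates are the exponents of (1.0.1). For $x'\in\CP$ near $x=(c,\ell,B)$ we get a representation $\rho_{x'}$ on $V$, with $\rho_x=\rho$.

\pt{1.3. Theorem.} {\it Suppose that $n\ge6$, or that $r=1$ and $n\ge4$. There is a nonzero polynomial $\Delta(\ell)$, depending on $B,\beta,n$, such that the following holds for all nonresonant data with $\Delta(\ell)\ne0$.}

(a) {\it We have $\End_{P_n}V=\BC$, and the Kodaira - Spencer map
$$
T_x\CP\lra H^1(P_n,\End V)
$$
is an isomorphism.}

(b) {\it The restriction map $H^1(P_n,\End V)\lra\oplus_{k<l}H^1(\langle T_{kl}\rangle,\End V)$ is injective. In particular the KZ local system is cohomologically rigid.}

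(c) {\it The point $\rho$ of $\Hom(P_n,GL(V))$ is smooth. Every representation close enough to $\rho$ is conjugate to $\rho_{x'}$ for some $x'\in\CP$ close to $x$. If in addition every $T_{kl}$ has the same characteristic polynomial in it as in $\rho$, then it is conjugate to $\rho$.}

\pt{1.4. Simple Lie algebras.} Let $\fg$ be a simple Lie algebra, and let $n$ be as in 1.3.

\pt{1.4.1. Corollary.} {\it Suppose that all $N_i\ge4$. The KZ representations of $\fg$ on $V$, with varying $\lambda_k$ and $\ka$ and twisted by characters, together with their conjugates, are Zariski dense in an irreducible component of $\Hom(P_n,GL(V))$. Up to conjugation this component depends on $\binom n2+nr+1$ parameters.}

\medskip
Indeed, all Serre conditions are now imposed, and they say that $B'$ is proportional to $B$. Rescaling $(c,\ell,B)$ is the same as changing $\ka$.

\pt{1.4.2. Corollary.} {\it For each $\beta$ there is a hypersurface in the space of weights with the following property. Let $\lambda_0,\dots,\lambda_m$ be dominant integral weights outside it, and $\nu=\sum\lambda_k-\beta$. Then the KZ local system on the multiplicity space of the irreducible module $L(\nu)$ in $L(\lambda_0)\ox\dots\ox L(\lambda_m)$ is cohomologically rigid for all irrational $\ka$ and for all large $|\ka|$. In particular this holds for the corresponding WZW conformal blocks at all large levels.}

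\medskip
Indeed, multiply $\Delta$ by the Shapovalov determinants of degrees $\le\beta$ and by the differences $\omega_S(\ga)-\omega_S(\ga')$. Outside the zeros of the product $M_k=L(\lambda_k)$ in degrees $\le\beta$, and the data are nonresonant for the indicated $\ka$. At large level the conformal blocks fill the whole multiplicity space.

\pt{1.5. Remarks.} (i) For $\fsl_2$ the bound $n\ge4$ is sharp. The group $P_3$ is the product of $\BZ$ and a free group on two generators. So for $n=3$ and $\beta=N\al$ the space $H^1(P_3,\End V)$ has dimension at least $(N+1)^2+2$. For $N\ge2$ this exceeds $\dim\CP=7$.

(ii) We do not know whether the theorem holds for $r\ge2$ and $n=4,5$. The theorem is local and concerns generic weights. It does not assert that a distant representation with the same local monodromies is conjugate to $\rho$.

\pt{1.6. Earlier work.} For $\fsl_2$, $N=1$, $n=3$ rigidity is Riemann's theorem on the hypergeometric equation. Rigid local systems on the punctured line are the subject of [Ka], and Belkale [B] showed that the unitary ones with finite local monodromies come from KZ equations. In several variables, Haraoka and Kikukawa [HK] studied the rigidity of Appell's systems.

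Drinfeld's uniqueness theorem [D] and Ocneanu rigidity [ENO] concern a whole tensor category, that is, compatible deformations of all multiplicity spaces at once. They do not apply to a single local system. For single local systems, Godfard proved rigidity of the Fibonacci representations in every genus, with the orders of the Dehn twists fixed [G1]. He also proved it for the $SU(2)$ and $SO(3)$ representations of closed surfaces of genus $\ge7$ at prime levels [G2]. We know of no earlier result in genus zero covering an arbitrary number of integrations or an arbitrary simple Lie algebra.

The limit in step $(a)$ is the KZ equation with a Cartan parameter of [FMTV]. The use of irreducibility on a complementary set of points in 4.6 is similar to a K\"unneth argument of [G2].

\bigskip
{\it Plan of the paper}
\medskip

In \S 2 we reduce Theorem 1.3 to a statement about graded deformations, Theorem 2.3. The latter is proved in \S 3 for $\fsl_2$ and $n=4$, and in \S 4 in the remaining cases. The Appendix contains the combinatorial lemma needed for step $(b)$.

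\sect{\S 2. Graded deformations}

{\bf 2.0. Setup.} For $S\subset[m]=\{1,\dots,m\}$ and $\ga\in\Gamma$, let $M_S[\ga]$ be the component of degree $\ga$ in $\ox_{k\in S}M_k$. A {\it state} is a map $\si:S\to Q_+$ with sum $\ga$. We have
$$
M_S[\ga]=\oplus_\si M(\si),\qquad M(\si)=\ox_{k\in S}M_k[\si_k].
$$
For $T\subset S$ put $\si_T=\sum_{k\in T}\si_k$. A state is {\it extreme} if $\si_k=\ga$ for some $k$. An operator is {\it diagonal} if it preserves every $M(\si)$.

We impose the following conditions on $\ell_1,\dots,\ell_m$.

\smallskip
(G1) The contravariant form $\langle\,,\rangle$ is nondegenerate on $M_k[\de]$ for all $\de\in\Gamma$. Equivalently, no nonzero vector of degree $\de\in\Gamma\setminus\{0\}$ is killed by all $e_i$.

(G2) Any two monomials $f_{i_1}\cdots f_{i_s}v_k$ of the same degree $\de\in\Gamma$ have nonzero pairing.

(G3) $\ell_k(\ga)\ne0$ for $\ga\in\Gamma\setminus\{0\}$; $\ell_{ki}\ne\ell_{kj}$ for $i\ne j$; and $\ell_{ki}\ne sb_{ii}$ for $0\le s\le N_i$.
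\smallskip

They hold for generic $\ell$. For (G1) see [KK]. The pairing in (G2) is a polynomial in $\ell_k$ with leading term $\prod_i\de_i!\,\ell_{ki}^{\de_i}$.

\pt{2.1. Irreducibility lemma.} {\it If $|S|\ge2$, then the $\Omega_{kl}$, $k,l\in S$, and the projections onto the $M(\si)$ generate $\End M_S[\ga]$.}

{\bf Proof.} Let $S=\{1,2\}$. The algebra contains $e_i^{(1)}f_i^{(2)}$ and $f_i^{(1)}e_i^{(2)}$, since these are components of $\Omega_{12}$. Let $W\ne0$ be a submodule. The $f_i$ are injective, so by (G1), applying the operators $f_i^{(1)}e_i^{(2)}$, we find in $W$ a nonzero vector $u\ox v_2$. Applying $e_i^{(1)}f_i^{(2)}$ for $i=i_1,\dots,i_s$ in turn, where $\sum\al_{i_t}=\ga$, we obtain
$$
\langle f_{i_1}\cdots f_{i_s}v_1,u\rangle\ v_1\ox f_{i_s}\cdots f_{i_1}v_2 .
$$
Hence $W$ contains $v_1\ox(\text{a monomial})$. Going back in the same way and using (G2), we see that $W\supset M_1[\ga]\ox v_2$.

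The generators are self-adjoint for the product of the contravariant forms, so $W^\perp$ is a submodule too. It does not contain $M_1[\ga]\ox v_2$, hence it is zero. Burnside's theorem settles the case $|S|=2$.

For larger $S$ we thus get all operators on two factors preserving their total degree. They generate every $\End M(\si)$ and connect all states. $\square$

\pt{2.2. Graded cocycles.} Put $R=\BC[\eps]/\eps^2$. A {\it graded cocycle} on $M_S[\ga]$ is a collection of operators $\theta_{kl}=\theta_{lk}$, $k\ne l\in S$, such that $\theta_{kl}$ preserves $\si_p$ for all $p\ne k,l$, and the operators
$$
\tO_{kl}=\Omega_{kl}+\eps\theta_{kl}
$$
satisfy (1.1.2). The {\it coboundaries} are the cocycles $\theta_{kl}=[X,\Omega_{kl}]$ with $X$ diagonal. They correspond to conjugation by $1+\eps X$. Denote the quotient space by $H(S,\ga)$.

Let $\pi=(\dot c,\dot\ell,\dot B)$ be a variation of the parameters such that $\dot B$ satisfies the Serre conditions of degree $\le\ga$. Differentiating (1.1.1) along $\pi$ we get a graded cocycle $\theta^\pi$. We write $\Omega^\pi=\Omega+\eps\theta^\pi$.

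\pt{2.3. Theorem.} {\it Suppose that $m\ge5$, or that $r=1$ and $m\ge3$. Every graded cocycle on $M_{[m]}[\beta]$ is cohomologous to $\theta^\pi$ for some $\pi\in T_x\CP$.}

\medskip
The proof occupies \S 3 and \S 4. In the rest of this section we deduce Theorem 1.3.

\pt{2.4. Confluence.} Let $Z$ be the space of collections $(\theta_{kl})_{0\le k<l\le m}$ in $\End V$ such that the operators $\Omega_{kl}+\eps\theta_{kl}$ satisfy (1.1.2). Let $H$ be its quotient by the collections $[X,\Omega_{kl}]$, $X\in\End V$.

\pt{2.4.1. Proposition.} {\it Let $m$ be as in} 2.3. {\it For $\ell$ in a nonempty Zariski open set the commutant of the $\Omega_{kl}$ on $V$ is $\BC$, and $\dim H\le\dim\CP$.}

{\bf Proof.} The two assertions together form an open condition on $\ell$ which does not involve $c$. So it suffices to find one $\ell$ satisfying them.

Since $M_0$ is free over $U\fn$, the map $u\mapsto v_0\ox u$ identifies $M_{[m]}[\beta]$ with $V$. The operators $\Omega_{kl}$, $k,l\ge1$, act in the natural way. On $M(\si)$ we have
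$$
\Omega_{0k}=c_{0k}-\ell_0(\si_k)-\sum_{\al>0}\sum_{l=1}^mf_\al^{(l)}e_\al^{(k)} .
$$
Take $\ell_1,\dots,\ell_m$ as in 2.0, and $\ell_0=\mu/s$ with a linear form $\mu$ injective on $\Gamma$. The operator $A_k=s\Omega_{0k}$ is polynomial in $s$, and at $s=0$ it acts on $M(\si)$ by $-\mu(\si_k)$. The relations (1.1.2) involving the point $0$ become
$$
[A_k,A_l+s\Omega_{kl}]=0,\qquad[A_k,\Omega_{pq}]=0,\qquad[A_k+A_l,\Omega_{kl}]=0.
\eqno{(2.4.1)}
$$
Thus $Z$ is the solution space of a linear system depending polynomially on $s$. Its unknowns are the variations $\theta_{kl}$ of $\Omega_{kl}$, $k,l\ge1$, and $\varphi_k$ of $A_k$. By semicontinuity it suffices to prove both assertions for this system at $s=0$. There the commutant is $\BC$ by 2.1.

Let $(\varphi,\theta)$ be a solution at $s=0$. The first relation gives $[A_k,\varphi_l]=[A_l,\varphi_k]$. Decompose it according to the joint eigenspaces of the commuting semisimple operators $\ad A_k$. We see that after subtracting a coboundary all $\varphi_k$ become diagonal.

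The second relation gives $[\varphi_k,\Omega_{pq}]+[A_k,\theta_{pq}]=0$. The first term preserves $\si_k$, while the second has no component preserving $\si_k$. So both vanish. Hence $\theta$ is a graded cocycle, and by 2.1 the operator $\varphi_k$ acts through the $k$-th factor, by some $\varphi_k(\de)\in\End M_k[\de]$.

The third relation now gives $[\varphi_k+\varphi_l,\Omega_{kl}]=0$. By 2.1 again, the $\varphi_k(\de)$ are scalars, and $\varphi_k(\de)+\varphi_l(\de')$ depends only on $\de+\de'\in\Gamma$. Therefore $\varphi_k(\de)=\varphi_k(0)+\psi(\de)$ for a linear form $\psi$ independent of $k$.

So $\varphi$ depends on at most $m+r$ parameters, which is the number of the coordinates $c_{0k},\ell_{0i}$. By Theorem 2.3, the dimension of $H([m],\beta)$ is at most the number of the remaining coordinates on $\CP$. $\square$

\pt{2.5. Proof of Theorem 1.3.} Choose $\Delta$ vanishing on the complement of the open set of 2.4.1. We use the following result of [ESV], in the form given in [STV], Theorem 4.1. Consider a flat connection $d+\sum_HP_H\,d\ln f_H$, with constant matrices $P_H$, on the complement of a hyperplane arrangement. Suppose that for no dense edge of the projective closure the sum of the residues along the hyperplanes containing it has an eigenvalue in $\BZ_{>0}$. Then the complex of logarithmic forms with constant coefficients computes the cohomology of the local system.

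Apply this to $\End V$. The dense edges are the diagonals where the points of a set $S$ collide, with residue $-\ka^{-1}\ad\Omega_S$, and the hyperplane at infinity, with residue $0$. Nonresonance gives the required condition. In degree $0$ the logarithmic complex computes the commutant, and in degree $1$ it computes $H$. Hence
$$
\End_{P_n}V=\BC,\qquad\dim H^1(P_n,\End V)\le\dim\CP.
$$

The eigenvalues of $\rho_{x'}(T_{kl})$ are $\exp(2\pi\sqrt{-1}\,\omega_{\{k,l\}}(\ga)/\ka)$, $\ga\in\Gamma$, evaluated at $x'$. They are distinct, so their multiplicities are constant near $x$. Suppose that the class of $\pi\in T_x\CP$ restricts to zero on every $\langle T_{kl}\rangle$. Then the traces of all powers of $T_{kl}$ are stationary along $\pi$, hence so are all $\omega_{\{k,l\}}(\ga)$. Taking $\ga=0,\ \al_i,\ \al_i+\al_j$ in (1.1.3) we get in turn
$$
\dot c_{kl}=0,\qquad\dot\ell_{ki}+\dot\ell_{li}=0,\qquad\dot b_{ij}=0.
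$$
Thus $\pi=0$. Together with the bound on the dimension this proves (a) and (b).

By (a), the differential of the map $(g,x')\mapsto g\rho_{x'}g^{-1}$ at $(1,x)$ is onto the Zariski tangent space of $\Hom(P_n,GL(V))$ at $\rho$. Embed the germ of this variety in a manifold with the same tangent space. Our map is a submersion to that manifold. So the germ is smooth, and the image contains a neighbourhood of $\rho$. Finally, the characteristic polynomials of the $T_{kl}$ determine $x'$ near $x$, by the computation above. This proves (c). $\square$

\sect{\S 3. The case $\fg=\fsl_2$}

{\bf 3.0. Setup.} We prove Theorem 2.3 for $r=1$, $m=3$. We identify degrees with integers, put $\beta=N$, and drop the index $i$. The spaces $M(\si)$ are lines. The operator $\Omega_{kl}$ has the diagonal entries
$$
c_{kl}-\ell_k\si_l-\ell_l\si_k+b\si_k\si_l,
\eqno{(3.0.1)}
$$
and two further parts, which move one unit from $k$ to $l$ and from $l$ to $k$. By (G1) these parts have nonzero coefficients. Let $\theta$ be a graded cocycle. Its diagonal entries do not change when a coboundary is added.

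\pt{3.1. Lemma.} {\it The operator $\theta_{kl}$ changes $\si_k$ by at most $1$.}

{\bf Proof.} Consider the matrix entry of the relation
$$
[\tO_{12},\tO_{13}+\tO_{23}]=0
\eqno{(3.1.1)}
$$
from $\si$ to $(\si_1+s,\si_2,\si_3-s)$, where $|s|\ge2$. The products of $\tO_{12}$ and $\tO_{23}$ contribute multiples of $\eps^2$. What remains is $\eps s(b\si_2-\ell_2)$ times the corresponding entry of $\theta_{13}$. Apply (G3), and permute the points. $\square$

\pt{3.2. A normalization.} For $k=1,2$ let $R_k$ be the part of $\tO_{k3}$ which moves one unit from $3$ to $k$. The component of $[\tO_{13},\tO_{12}+\tO_{23}]=0$ which adds $(1,1,-2)$ to the state reads $R_1R_2=R_2R_1$. Choose a generator $u$ of $M(0,0,N)$, and identify the vector $R_1^{\si_1}R_2^{\si_2}u$ with the monomial $x_1^{\si_1}x_2^{\si_2}$. Then $R_k$ is multiplication by $x_k$, for every cocycle. So, after subtracting a coboundary, we may assume that $R_1$ and $R_2$ are undeformed.

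\pt{3.3. Lemma.} {\it Suppose that $R_1,R_2$ are undeformed, and that the diagonal entries of $\theta_{12}$ vanish on the states with $\si_1,\si_2\le1$. Then $\theta_{12}=0$.}

{\bf Proof.} By (3.1.1), $\theta_{12}$ commutes with multiplication by $x_1+x_2$. It vanishes on the constants. Suppose that it vanishes on polynomials of degree $s-1$. Then in degree $s$ it kills the multiples of $x_1+x_2$. So every row of its matrix is proportional to the evaluation at $(1,-1)$, a row without zero entries.

On the other hand every row has a zero entry. For $s=1$, and for the middle row when $s=2$, it is the diagonal entry. In all other cases it is provided by 3.1. Hence all rows vanish. $\square$

\pt{3.4. End of the proof.} There are unique $\dot c_{12},\dot\ell_1,\dot\ell_2,\dot b$ (with $\dot b=0$ if $N=1$) for which the variation of (3.0.1) agrees with the diagonal of $\theta_{12}$ on the states with $\si_1,\si_2\le1$. By 3.2 and 3.3, $\theta_{12}$ differs from the corresponding $\theta^\pi_{12}$ by an operator $[X,\Omega_{12}]$ with $X$ diagonal. The same holds for the other pairs. A priori the parameters depend on the pair, and we indicate this by superscripts.

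By (3.1.1), the diagonal part of $\tO_{13}+\tO_{23}$ commutes with $\tO_{12}$, so it depends only on $\si_3$. Moving one unit from $2$ to $1$ we get
$$
\dot\ell_3^{\,13}-\dot b^{13}\si_3=\dot\ell_3^{\,23}-\dot b^{23}\si_3,\qquad0\le\si_3\le N-1.
$$
By this and the symmetric identities, the parameters of the three pairs come from one $\pi$.

Subtract $\theta^\pi$ and normalize as in 3.2. Then $\theta_{12}=0$ by 3.3. Next, $\theta_{13}=[X,\Omega_{13}]$ for a diagonal $X$. Since $R_1$ is undeformed, $X$ is constant along the moves between $1$ and $3$. Thus $\theta_{13}=0$, and similarly $\theta_{23}=0$. $\square$

\sect{\S 4. Kac-Moody case}

{\bf 4.1. Setup.} Let $|S|\ge4$ and $\ga\in\Gamma$, and let $\theta$ be a graded cocycle on $M_S[\ga]$. Let $\pi$ be a variation of the parameters satisfying the Serre conditions of degree $<\ga$. Then $\theta^\pi_{kl}$ is defined on the states with $\si_k+\si_l\ne\ga$.

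Call a three-element set $T\subset S$ {\it good} for $\si$ if $\si_T\ne\ga$. If $\si_k+\si_l\ne\ga$, then $k$ and $l$ lie in a good triple. Indeed, some $p\ne k,l$ has $\si_p\ne0$, and there is a fourth point.

The inductive step is the following statement.

\pt{4.2. Proposition.} {\it Suppose that for each triple $T\subset S$ there is a diagonal operator $X_T$ such that
$$
\theta_{kl}-\theta^\pi_{kl}=[X_T,\Omega_{kl}],\qquad k,l\in T,
$$
on the states for which $T$ is good. Then the coordinates of $\pi$ of degree $\ga$ can be changed so that $\pi$ satisfies the Serre conditions of degree $\le\ga$ and $\theta$ is cohomologous to $\theta^\pi$.}

\medskip
If $|\ga|\ge3$ there are no such coordinates. We need two lemmas.

\pt{4.3. Gluing lemma.} {\it Let $|\ga|\ge2$. Under the assumptions of} 4.2, {\it after subtracting a coboundary from $\theta$ we have $\theta_{kl}=\theta^\pi_{kl}$ on all states with $\si_k+\si_l\ne\ga$.}

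{\bf Proof.} Put $\eta_{kl}=\theta_{kl}-\theta_{kl}^\pi$. Fix $k,l$ and all $\si_p$ with $p\ne k,l$, so that $\de=\si_k+\si_l\ne\ga$. For $y\in\End M_{\{k,l\}}[\de]$ define on this subspace
$$
\partial_{kl}y=[X_T,y],
$$
where $T\ni k,l$ is a good triple. The derivation $\partial_{kl}$ takes $\Omega_{kl}$ to $\eta_{kl}$ and kills the projections onto states. So by 2.1 it does not depend on $T$. For disjoint pairs $\{k,l\}$, $\{p,q\}$ we have
$$
[\partial_{kl}y,y']+[y,\partial_{pq}y']=0
\eqno{(4.3.1)}
$$
wherever both derivations are defined. For the generators of 2.1 this follows from the first relation (1.1.2), and it extends to all $y,y'$ by the Leibniz rule.

{\it Step 1.} Let $\si$ be a non-extreme state and $y\in\End M_k[\si_k]$. We claim that the operator $\partial_ky=[X_T,y]$ on $M(\si)$ is the same for all good triples $T\ni k$. By the above it is the same for two good triples with a second common point. Pick $p\ne k$ with $\si_p\ne0$. All triples containing $k$ and avoiding $p$ are good, and any two of them are joined by a chain of such triples in which neighbours have two common points. A good triple $\{k,p,l\}$ has the pair $\{k,l\}$ in common with one of them. The claim follows.

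For $k\ne l$ we have $[\partial_ky,y']+[y,\partial_ly']=0$. If $\si_k+\si_l\ne\ga$, use a good triple containing both points. Otherwise take two more points $k',l'$, and apply (4.3.1) to $\{k,k'\}$ and $\{l,l'\}$.

Thus the $\partial_k$ combine into a derivation of $\End M(\si)=\ox_k\End M_k[\si_k]$. It is inner, equal to $\ad X_\si$. Subtract from $\theta$ the coboundary of $\oplus X_\si$, where $X_\si=0$ on the extreme states. Now all $\partial_k$ vanish.

{\it Step 2.} Call $\si\to\si'$ a {\it move} if $\si'\ne\si$ differs from $\si$ only at two points $k,l$, and $\si_k+\si_l\ne\ga$. Let
$$
y:M_k[\si_k]\ox M_l[\si_l]\lra M_k[\si'_k]\ox M_l[\si'_l].
$$
The operator $\partial_{kl}y:M(\si)\to M(\si')$ commutes with $\End M_p[\si_p]$ for $p\ne k,l$. To see this, apply (4.3.1) to $\{k,l\}$ and a disjoint pair $\{p,q\}$; this is allowed, since $\si_k+\si_l\ne0$.

So $\partial_{kl}y$ is an operator of the same kind as $y$. By Step 1, the map $y\mapsto\partial_{kl}y$ commutes with left and right multiplication by endomorphisms of the target and of the source. Hence
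$$
\partial_{kl}y=g(\si,\si')\,y
$$
for a scalar $g(\si,\si')$.

The sum of $g$ vanishes along every closed path of moves inside a good triple $T$. Indeed, choose operators $y$ along the path with nonzero product. The commutator of this product with $X_T$ equals the sum times the product, and it is zero by Step 1. By (4.3.1), the sum of $g$ also vanishes around every square formed by two moves on disjoint pairs.

By the Appendix, $g(\si,\si')=u(\si')-u(\si)$ for a function $u$ on the non-extreme states. After subtracting the coboundary of $u$, all $\partial_{kl}$ vanish. Therefore so do the $\eta_{kl}=\partial_{kl}\Omega_{kl}$. $\square$

\pt{4.4. Support lemma.} {\it Let $\de,\de'\in\Gamma\setminus\{0\}$, and suppose that one of them has height $\ge2$. Let $D:M_{\{k,l\}}[\de']\to M_{\{k,l\}}[\de]$ commute with $\Omega_{kl}$. Suppose that $D$ maps $M(\de',0)$ to $M(\de,0)$, maps $M(0,\de')$ to $M(0,\de)$, and kills all other $M(\si)$. Then $D=0$.}

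{\bf Proof.} Passing to the adjoint if necessary, we may assume that $|\de|\ge2$. Let $D(u\ox v_l)=u'\ox v_l$. The component of $\Omega_{kl}D(u\ox v_l)$ in the non-extreme state $(\de-\al_i,\al_i)$ is $e_iu'\ox f_iv_l$. The vector $D\Omega_{kl}(u\ox v_l)$ has no such component. So $e_iu'=0$ for all $i$, and $u'=0$ by (G1). The other extreme state is treated in the same way. $\square$

\pt{4.5. Proof of Proposition 4.2.} We write $\tilde c=c+\eps\dot c$, and similarly $\tilde\ell$, $\tilde b$. If $\ga=0$, put $\dot c_{kl}=\theta_{kl}$.

\pt{4.5.1. Height one.} Let $\ga=\al_i$, and let $x_k$ be the vacuum vector with $f_i$ applied to the $k$-th factor. By assumption $Y_{kl}=\tO_{kl}-\tilde c_{kl}$ kills $x_p$ for $p\ne k,l$. Write
$$
Y_{kl}x_k=t_{kl}x_k+y_{lk}x_l.
$$
Here $y_{lk}\equiv\ell_{ki}$ modulo $\eps$, so it is a unit. The coefficient of $x_p$ in the equation $[Y_{kl},Y_{kp}+Y_{lp}]x_k=0$ gives
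$$
t_{kl}\,y_{pk}+y_{lk}\,y_{pl}=0.
$$
Thus $y_{pl}/y_{pk}$ does not depend on $p\ne k,l$. Since $|S|\ge4$, these ratios form a multiplicative cocycle in $(k,l)$. Hence $y_{pk}=a_pg_k$ with $a_p\equiv1$ modulo $\eps$. After rescaling the basis, $y_{pk}$ does not depend on $p$; call it $\tilde\ell_{ki}$. Then $t_{kl}=-\tilde\ell_{li}$, that is, $\tO=\Omega^\pi$.

\pt{4.5.2. Chevalley generators in the top degree.} From now on $|\ga|\ge2$, and $\theta$ is normalized as in 4.3. In degrees $<\ga$ the variation $\pi$ gives operators $\tilde e_i,\tilde f_i$ on $M_k\ox R$ satisfying
$$
\tilde e_i\tilde f_j-\tilde f_j\tilde e_i=\de_{ij}\big(\tilde\ell_{ki}-(\al_i,\de)^\sim\big)\quad\text{on}\ M_k[\de]\ox R,
\eqno{(4.5.1)}
$$
where $(\,,)^\sim$ is the form with matrix $(\tilde b_{ij})$. Their diagonal action commutes with $\Omega^\pi$. We extend these operators to degree $\ga$.

Fix an auxiliary point $p\ne k$, and let all points other than $k,p$ be in degree $0$. The component of $\tO_{kp}$ from $(\si_k,\si_p)=(\ga,0)$ to $(\ga-\al_i,\al_i)$ has the form $\tilde e_i\ox f_i$. The component from $(\ga-\al_j,\al_j)$ to $(\ga,0)$ has the form $\tilde f_j\ox\tilde e_j$, where the second factor is multiplication by the unit $\tilde\ell_{pj}$. This defines lifts
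$$
\tilde e_i:M_k[\ga]\ox R\to M_k[\ga-\al_i]\ox R,\qquad\tilde f_j:M_k[\ga-\al_j]\ox R\to M_k[\ga]\ox R
$$
of $e_i$ and $f_j$.

For a pair $k,l$ and an auxiliary point $p$ outside it, put
$$
E_i=\tilde e_i^{(k)}+\tilde e_i^{(l)},\qquad F_j=\tilde f_j^{(k)}+\tilde f_j^{(l)}.
$$
The component of $\tO_{kp}+\tO_{lp}$ from $\si_p=0$ to $\si_p=\al_i$ is $E_i\ox f_i$, and the component from $\si_p=\al_j$ to $\si_p=0$ is $F_j\ox\tilde e_j$. So the second relation (1.1.2) gives
$$
E_i\tO_{kl}=\Omega^\pi_{kl}E_i,\qquad\tO_{kl}F_j=F_j\Omega^\pi_{kl}.
\eqno{(4.5.2)}
$$
Here $\tO_{kl}$ acts in degree $\ga$, and $\Omega^\pi_{kl}$ in lower degrees.

Two choices of $p$ give operators $E_i$ (or $F_j$) which differ by $\eps D$, with $D$ as in 4.4. So $D=0$. Since $|S|\ge4$, it follows that $\tilde e_i$ and $\tilde f_j$ on $M_k$ do not depend on the auxiliary point.

\pt{4.5.3. Commutation relations.} We show that (4.5.1) holds for $\de=\ga-\al_j$ too. Let $\eps D_k$ be the difference of its two sides on $M_k[\ga-\al_j]\ox R$. On $M_{\{k,l\}}[\ga-\al_j]\ox R$ we have
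$$
E_iF_j-F_jE_i-\de_{ij}\big(\tilde\ell_{ki}+\tilde\ell_{li}-(\al_i,\ga-\al_j)^\sim\big)=\eps D,
$$
where $D$ acts by $D_k$ and $D_l$ on the two extreme states, and by zero on the others. By (4.5.2) the left side commutes with $\Omega^\pi_{kl}$, so $D$ commutes with $\Omega_{kl}$. If $|\ga|\ge3$, then $D=0$ by 4.4.

Let $|\ga|=2$. If $i\ne j$, then $\ga=\al_i+\al_j$, and $D$ maps degree $\al_i$ to degree $\al_j$. The component of $D\Omega_{kl}=\Omega_{kl}D$ from $(\al_i,0)$ to $(\al_j,0)$ reads $(\ell_{li}-\ell_{lj})D_k=0$. So $D=0$ by (G3).

If $i=j$, then $D$ is a diagonal operator, hence a scalar by 2.1. Write $\ga=\al_i+\al_{i'}$. We obtain
$$
\tilde e_i\tilde f_i-\tilde f_i\tilde e_i=\tilde\ell_{ki}-b^{(i)}\quad\text{on}\ M_k[\al_{i'}]\ox R,
$$
with $b^{(i)}\in R$ independent of $k$. If $i'=i$, put $\tilde b_{ii}=b^{(i)}$.

If $i'\ne i$, apply the identity $\tO_{kl}F_i=F_i\Omega^\pi_{kl}$ to $f_{i'}v_k\ox v_l$, and take the coefficient of $f_{i'}v_k\ox f_iv_l$. We find that the diagonal entry of $\tO_{kl}$ at this vector equals
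$$
\tilde c_{kl}-\tilde\ell_{li'}-\tilde\ell_{ki}+b^{(i)}.
$$
Exchanging $(k,i)$ with $(l,i')$ gives the same entry with $b^{(i')}$ in place of $b^{(i)}$. So we may put $\tilde b_{ii'}=b^{(i)}=b^{(i')}$.

In all cases (4.5.1) now holds through degree $\ga$.

\pt{4.5.4. Serre conditions.} Suppose that $\ga=(a+1)\al_i+\al_j$ is the degree of a Serre element. Put $\mathsf f_s=(\ad f_i)^sf_j$ and $\mathsf e_s=(\ad e_i)^se_j$. For an arbitrary symmetric matrix, invariance of the form gives
$$
(\mathsf e_{s+1},\mathsf f_{s+1})=(s+1)\Big(b_{ij}+\frac s2b_{ii}\Big)(\mathsf e_s,\mathsf f_s),
$$
whence
$$
\mathsf e_{a+1}\mathsf f_{a+1}v_k=\ell_k(\ga)\prod_{s=0}^a(s+1)\Big(b_{ij}+\frac s2b_{ii}\Big)\,v_k .
$$
The left side can be computed from the commutation relations alone, as a polynomial in $\ell_k$ and $B$. So the identity also holds over $R$ for the operators $\tilde e,\tilde f$.

There the left side is zero, because both $\mathsf e_{a+1}$ and $\mathsf f_{a+1}$ vanish modulo $\eps$. The factor $\tilde\ell_k(\ga)$ and the factors with $s<a$ are units. Hence $2\dot b_{ij}+a\dot b_{ii}=0$.

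Thus $\pi$ satisfies the Serre conditions of degree $\le\ga$. The standard operators $e_i^\pi,f_j^\pi,\Omega^\pi_{kl}$ are therefore defined in degree $\ga$ as well.

\pt{4.5.5. Conclusion.} Consider the maps
$$
\oplus_jM_k[\ga-\al_j]\ox R\overset{\tilde f}\lra M_k[\ga]\ox R\overset{\tilde e}\lra\oplus_iM_k[\ga-\al_i]\ox R.
$$
The first is surjective, and the second is injective by (G1). The same is true of $f^\pi$ and $e^\pi$. By (4.5.1) the two compositions coincide. So there is an automorphism $G_k$ of $M_k[\ga]\ox R$, equal to $1$ modulo $\eps$, with
$$
G_k\tilde f=f^\pi,\qquad e^\pi G_k=\tilde e.
$$
Conjugate $\tO$ by the $G_k$, acting on the extreme states. This preserves the normalization 4.3, and now $\tilde e=e^\pi$, $\tilde f=f^\pi$.

It remains to show that $\eta=\theta_{kl}-\theta^\pi_{kl}$ vanishes on $M_{\{k,l\}}[\ga]$. Both $\tO_{kl}$ and $\Omega^\pi_{kl}$ satisfy (4.5.2), so
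$$
(e_i^{(k)}+e_i^{(l)})\,\eta=0,\qquad\eta\,(f_j^{(k)}+f_j^{(l)})=0.
\eqno{(4.5.3)}
$$
Let $w=\eta(u\ox v_l)$ with $u\in M_k[\ga]$, and let $w_\de$ be its component in $M(\ga-\de,\de)$. Using $l$ as the auxiliary point for $k$ in 4.5.2, we see that $w_{\al_i}=0$ for all $i$.

The first equation (4.5.3) then gives $e_i^{(k)}w_0=0$ for all $i$, so $w_0=0$ by (G1). If $\de\ne0$ were minimal with $w_\de\ne0$, the same equation would give $e_i^{(l)}w_\de=0$ for all $i$, contradicting (G1). Thus $w=0$.

The space $M_{\{k,l\}}[\ga]$ is spanned by the vectors $u\ox v_l$ and the images of the operators $f_j^{(k)}+f_j^{(l)}$. By the second equation (4.5.3), $\eta=0$. $\square$

\pt{4.6. Proof of Theorem 2.3.} Let $\theta$ be a graded cocycle on $M_{[m]}[\beta]$.

\pt{4.6.1. Classes of subsets.} Let $T\subset[m]$ have a complement $T^c$ with at least two points, and let $\de\in\Gamma$. On the subspace $M_T[\de]\ox M_{T^c}[\beta-\de]$ the operators $\theta_{kl}$, $k,l\in T$, define a class in
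$$
H(T,\de)\ox\End M_{T^c}[\beta-\de].
$$
This class commutes with the projections onto the states of $T^c$. It also commutes with $\Omega_{pq}$ for $p,q\in T^c$, since $[\theta_{kl},\Omega_{pq}]=[\theta_{pq},\Omega_{kl}]$ is a coboundary. By 2.1 it has the form $\xi_T^\de\ox1$ with $\xi_T^\de\in H(T,\de)$. The operator realizing this equality of classes can be taken diagonal: replace it by its diagonal part.

\pt{4.6.2. The case $m\ge5$.} The classes $\xi_T^\de$ are defined for all triples $T$. We construct $\pi\in T_x\CP$ such that $\xi_T^\de=[\theta^\pi]$ for all triples $T$ and all $\de\in\Gamma$. Proposition 4.2, applied to $S=[m]$ and $\ga=\beta$, then finishes the proof.

We proceed along a total order on $\Gamma$ refining $\le$. Let $\ga$ be the next element. For $q\in[m]$ put $S=[m]\setminus\{q\}$. Restrict the $\theta_{kl}$, $k,l\in S$, to $M_S[\ga]\ox M_q[\beta-\ga]$, and take a diagonal matrix coefficient in the second factor. We get a graded cocycle on $M_S[\ga]$ whose restrictions to the triples $T\subset S$ have the classes $\xi_T^\de\ox1$, $\de\le\ga$.

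By the induction hypothesis Proposition 4.2 applies. Hence $\xi_T^\ga=[\theta^\pi]$ for $T\subset S$, and the Serre conditions of degree $\le\ga$ hold. If $|\ga|\le2$, this is so after a choice of the coordinates of degree $\ga$, and we have to check that the choices made for different $q$ agree.

The trace of $\theta_{kl}$ on $M_{\{k,l\}}[\ga]$ depends only on the class $\xi_T^\ga$, $T\ni k,l$. By (1.1.1), given the coordinates of lower degree, it determines $\dot c_{kl}$ if $\ga=0$, the sum $\dot\ell_{ki}+\dot\ell_{li}$ if $\ga=\al_i$, and $\dot b_{ij}$ if $\ga=\al_i+\al_j$. So $\xi_T^\ga$ determines all coordinates of degree $\ga$ attached to $T$. Two of the sets $S$ have at least three common points, so the choices agree.

\pt{4.6.3. The case $r=1$, $m=4$.} The classes $\xi_T^\de$ of triples are again defined, since the components of $M_q$ are lines. By \S 3 each of them is the class of some $\theta^\pi$, and the coordinates of $\pi$ are read off from the diagonal entries of the $\theta_{kl}$.

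By 4.6.1 applied to pairs, these entries depend only on $(\si_k,\si_l)$. Any two triples have a common pair, so one $\pi$ serves for all $T$ and $\de$. Apply Proposition 4.2 with $S=[4]$ and $\ga=\beta$.

The case $r=1$, $m=3$ was treated in \S 3. $\square$

\sect{Appendix}

Here we prove the combinatorial statement used in 4.3. Let $|S|\ge4$ and $|\ga|=N\ge2$. Consider the graph whose vertices are the non-extreme states and whose edges are the moves.

\pt{A.1. Lemma.} {\it Let $g$ be a complex function on the oriented edges whose sum vanishes}

(i) {\it along every closed path whose moves take place inside a good triple;}

(ii) {\it around every square formed by two moves on disjoint pairs.}

{\it Then $g(\si,\si')=u(\si')-u(\si)$ for a function $u$ on the vertices.}

{\bf Proof.} View a state as a distribution of $N$ coloured particles among the points of $S$, and number the particles. A configuration is then a nonconstant element of $S^N$. One particle may jump from $k$ to $l$ if some other particle stays outside $\{k,l\}$.

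Every move is a sequence of jumps inside one pair. So by (i) it suffices to find $u$ for the jumps. It also suffices to find it on numbered configurations, since we may then average over the permutations of particles of equal colour.

Fix the positions $y\in S^{N-1}$ of the first $N-1$ particles. The admissible positions and jumps of the last particle, and the triangles to which (i) applies, form the $2$-skeleton of the complex of subsets of $S$ not containing the support of $y$. This complex is a cone, or, if the support is all of $S$, a sphere of dimension $|S|-2\ge2$. It is connected and simply connected. So after subtracting a coboundary we may assume that $g$ vanishes on all jumps of the last particle.

Now let another particle jump from $k$ to $l$. We claim that the value of $g$ does not depend on the position $q$ of the last particle. For two positions outside $\{k,l\}$ this follows from (ii). If $q\in\{k,l\}$, then some third particle sits at a point $p\notin\{k,l\}$. Choose $q'\notin\{k,l,p\}$, and compare $q$ with $q'$ by applying (i) to the triple $\{k,l,q'\}$.

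Every jump in $S^{N-1}$ becomes admissible when the last particle is placed outside its pair. Hence $g$ descends to a $1$-cochain on the product of $N-1$ simplices with vertex set $S$. The $2$-cells of this product are triangles and squares. If the jumps along the boundary of a cell involve at most three points, place the last particle outside a triple containing them and use (i). Otherwise the cell is a square on disjoint pairs, and we use (ii). So the cochain is closed. The product is contractible, hence the cochain is exact. $\square$

\sect{References}

[B] P.Belkale, Rigid local systems and the multiplicative eigenvalue problem, {\it Ann. of Math.} {\bf 195} (2022), 911--995.

[D] V.Drinfeld, Quasi-Hopf algebras, {\it Leningrad Math. J.} {\bf 1} (1990), 1419--1457.

[ENO] P.Etingof, D.Nikshych, V.Ostrik, On fusion categories, {\it Ann. of Math.} {\bf 162} (2005), 581--642.

[ESV] H.Esnault, V.Schechtman, E.Viehweg, Cohomology of local systems on the complement of hyperplanes, {\it Invent. Math.} {\bf 109} (1992), 557--561.

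[FMTV] G.Felder, Y.Markov, V.Tarasov, A.Varchenko, Differential equations compatible with KZ equations, {\it Math. Phys. Anal. Geom.} {\bf 3} (2000), 139--177.

[G1] P.Godfard, Rigidity of Fibonacci representations of mapping class groups, arXiv:2303.15366.

[G2] P.Godfard, Rigidity of $SU(2)$ and $SO(3)$ quantum representations of mapping class groups at prime levels, arXiv:2511.19795.

[HK] Y.Haraoka, T.Kikukawa, Rigidity of monodromies for Appell's hypergeometric functions, {\it Opuscula Math.} {\bf 35} (2015), 567--594.

[K] V.G.Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.

[KK] V.G.Kac, D.A.Kazhdan, Structure of representations with highest weight of infinite-dimensional Lie algebras, {\it Adv. Math.} {\bf 34} (1979), 97--108.

[Ka] N.Katz, Rigid local systems, Annals of Mathematics Studies {\bf 139}, Princeton University Press, 1996.

[STV] V.Schechtman, H.Terao, A.Varchenko, Local systems over complements of hyperplanes and the Kac - Kazhdan conditions for singular vectors, {\it J. Pure Appl. Algebra} {\bf 100} (1995), 93--102; arXiv:hep-th/9411083.

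[SV1] V.Schechtman, A.Varchenko, Arrangements of hyperplanes and Lie algebra homology, {\it Invent. Math.} {\bf 106} (1991), 139--194.

[SV2] V.Schechtman, A.Varchenko, Derived KZ equations, arXiv preprint, December 2020.

\end{document}
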